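\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ifin}{I_{\mathrm{finite}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Db}{\mathcal Db}
\newcommand{\Hom}{\mathcal Hom}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\sm}{\smallsetminus}
\begin{document}

\title{Divergent integrals with analytic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hadamard finite part of integrals of forms with poles on the zero set of an arbitrary nonnegative real analytic function, and compute its variation under changes of the cutoff function. The highest power of the logarithmic divergence is read off from the monodromy of a real level set. This gives a necessary and sufficient condition for comparable cutoff functions to give the same finite part. We prove an optimal bound for the order of pole at which the highest logarithm first appears, and express its coefficient through complex contours. The results remove the Morse--Bott, conformality and tameness assumptions from formulae of Felder and Kazhdan.
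\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One can assign a number to a divergent integral by removing a shrinking neighbourhood of the singular set and keeping the constant term of the resulting expansion. This is Hadamard's finite part. It involves a choice of neighbourhoods, so one has to know how the number changes with this choice, and when it does not change at all.

Motivated by string perturbation theory, Felder and Kazhdan \cite{FK} answered both questions for neighbourhoods $\mu<\epsilon^2$, where $\mu\geq0$ is a Morse--Bott function vanishing on a submanifold $Y$ of codimension $m$. Under a conformal change $\mu\mapsto e^{2\varphi}\mu$, with $\varphi$ smooth, the finite part of $\int\omega$ changes by the residue of $\int\mu^{s/2}\varphi\,\omega$ at $s=0$. The residue vanishes for odd $m$. For even $m$ it first appears on forms with denominator $\mu^{m/2}$, and for ``tame'' forms it is an integral over $Y$. They treated complex normal crossing divisors as well, and raised the problem of passing to singular $Y$.

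In complex geometry this was taken up by Lennartsson \cite{Le} and by Svensson \cite{Sv}. The latter allows $\mu$ to be the squared norm of any holomorphic section of a vector bundle on a reduced complex space, and computes the dependence on the Hermitian metric. Dupont, Panzer and Pym \cite{DPP} treat logarithmic divergences on manifolds with corners. These works do not say what replaces the parity of $m$, or the exponent $m/2$, for a general real singularity.

That question concerns the poles of the distribution $\mu^\lambda$, whose relation to monodromy goes back to Malgrange \cite{Ma74}; see also \cite{Je,BM}. Barlet \cite{B03,B04} determined them, modulo integers, from a cycle in the Milnor fibre when the real critical point is isolated. For a nonnegative function this means that $Y$ is a point. In \cite{B99} he treated multiple poles at integers when the singularity is isolated relative to the eigenvalue $1$, and showed that in $n$ variables their maximal order is reached at $\lambda=-n$. Here we make no assumption on the singularities.

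Let $X$ be an oriented smooth $n$-manifold. A \emph{cutoff function} is a smooth function $\mu\geq0$ such that near each point, in suitable coordinates, $C^{-1}f\leq\mu\leq Cf$ for a real analytic $f\not\equiv0$ and a constant $C>0$. We call $f$ a \emph{local model} and set $Y=\mu^{-1}(0)$. If the local models can be chosen so that $\mu/f$ is smooth, we call $\mu$ \emph{conformally analytic}, and use such models. Morse--Bott functions are conformally analytic. Two cutoff functions are \emph{compatible} if they have the same zero set and, near each point, local models in the same coordinates. This holds in particular if they are \emph{comparable}, that is, if their ratio and its inverse are locally bounded on $X$.

Let $\cA_\mu(X)$ be the space of forms $\omega$ on $X\sm Y$ such that $\mu^N\omega$ extends to a smooth compactly supported form on $X$ for some $N\geq0$. For an $n$-form $\omega$ we write the Laurent series at $0$ of the meromorphically continued zeta function as
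\[
\zeta(s;\mu,\omega)=\int_X\mu^{s/2}\omega=\sum_{k\leq n}J_k(\mu,\omega)\,s^{-k}.
\]
Let $\kappa(\mu)\geq0$ be the largest $k$ such that $J_k(\mu,\cdot)\neq0$ on $\cA^n_\mu(X)$.

\begin{theorem}\label{t-1}
Let $\mu,\nu$ be compatible cutoff functions, $\omega\in\cA^n_\mu(X)$ and $\psi\in\cA^{n-1}_\mu(X)$.
\begin{enumerate}
\item[(i)] There are $\delta>0$ and finitely many polynomials $p_a$ such that, as $\epsilon\to0$,
\[
\int_{\nu\geq\epsilon^2}\omega=\sum_{a>0}\epsilon^{-a}p_a(\log\epsilon)+\sum_{k=0}^n\frac{J_k(\nu,\omega)}{k!}\log^k\frac1\epsilon+O(\epsilon^\delta).
\]
Thus the finite part is $\Ifin(\nu,\omega)=J_0(\nu,\omega)$.
\item[(ii)] Let $q>0$ be such that $\nu\geq c\mu^p$ near the closure of the support of $\omega$, for some $c>0$ and $p<2q$; every large $q$ has this property. Define $\varphi$ on $X\sm Y$ by $\nu=(e^{2\varphi}\mu)^q$. Then
\[
\Ifin(\nu,\omega)=\Ifin(\mu,\omega)+\sum_{k=1}^\infty\frac1{k!}J_k(\mu,\varphi^k\omega),
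\]
and the series converges absolutely. If $\mu,\nu$ are comparable and $q=1$, the terms with $k>\kappa(\mu)$ vanish.
\item[(iii)] $J_k(\mu,d\psi)=-J_{k+1}(\mu,\theta\wedge\psi)$ for all $k$, where $\theta=d\mu/2\mu$.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{s-2}. Parts (i) and (iii) follow by standard methods \cite{At,FK,Sv}. The finite sum for comparable functions is Svensson's formula in the complex case, and we use his zeta function of two variables. The new points in (ii) are that $\varphi$ may be unbounded, and that for bounded $\varphi$ the sum stops at $\kappa(\mu)$.

Our main result computes $\kappa(\mu)$. For $V\subset X$ open and $\xi\in\C^\times$, let $\kappa_V(\mu,\xi)$ be the highest order of a pole of $\mu^\lambda|_V$ at a point with $e^{2\pi i\lambda}=\xi$, or $0$ if there is none. Let $\kappa_y(\xi)$ be its value for small neighbourhoods $V$ of $y$. Then $\kappa(\mu)=\max_y\kappa_y(1)$.

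Fix $y\in Y$ and extend a local model $f$ holomorphically to a small ball $\Omega\subset\C^n$ around $y$. For $A\subset\Omega$ set
\[
\widetilde A=\{(z,w)\in A\times\C: e^w=f(z)\},\qquad T(z,w)=(z,w+2\pi i).
\]
Let $K\subset\Omega$ be a closed ball around $y$, and consider the thin neighbourhood
\[
U=\{z\in\Omega:|\mathrm{Im}\,z|^2+|f(z)|^2<\delta^2\}
\]
of $Y\cap\Omega$. For small $\epsilon>0$ the real level set $S_\epsilon=\{x\in\Omega\cap\R^n:f(x)=\epsilon\}$, oriented as a boundary and lifted by the real logarithm, defines a class
\[
[S_\epsilon]\in H_{n-1}\bigl(\widetilde U,\widetilde{U\sm K};\Q\bigr).
\]
Let $P_y\in\Q[T]$ be the minimal polynomial of $T$ on this class, for $\epsilon\ll\delta\ll\mathrm{radius}(K)\ll1$. We shall see that it exists and does not depend on the choices.

\begin{theorem}\label{t-2}
For every cutoff function $\mu$ and every $y\in Y$,
\[
P_y(T)=\prod_{\xi\in\C^\times}(T-\xi)^{\kappa_y(\xi)}.
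\]
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $P_y(1)\neq0$ for all $y\in Y$.
\item[(b)] $\Ifin(\nu,\cdot)=\Ifin(\mu,\cdot)$ on $\cA^n_\mu(X)$ for all $\nu$ comparable to $\mu$.
\item[(c)] The same holds for all positive constant multiples $\nu$ of $\mu$.
\item[(d)] $\Ifin(\mu,d\psi)=0$ for all $\psi\in\cA^{n-1}_\mu(X)$.
\end{enumerate}
\end{theorem}

The proof, in Section \ref{s-3}, uses the Riemann--Hilbert correspondence. For a Morse--Bott function $P_y=T-(-1)^m$, and (a) says that $m$ is odd. Since $P_y$ has rational coefficients, the theorem also shows that $\kappa_y(\xi)$ is invariant under Galois conjugation of $\xi$.

Next we ask how singular a form must be to produce the highest logarithm. If $\kappa_y(\xi)\geq1$, let $r_y(\xi)$ be the least $r>0$ with $e^{-2\pi ir}=\xi$ such that $\mu^\lambda$ has a pole of order $\kappa_y(\xi)$ at $\lambda=-r$ on every small neighbourhood of $y$.

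\begin{theorem}\label{t-3}
Let $\mu$ be conformally analytic and $\kappa=\kappa_y(\xi)\geq1$. Let $m$ be the codimension at $y$ of $\Sigma=\{x:\kappa_x(\xi)=\kappa\}$. Then
\[
r_y(\xi)+r_y(\bar\xi)+\kappa\leq m+1.
\]
In particular, for $\xi=1$, the term $\log^\kappa(1/\epsilon)$ occurs for a form with denominator $\mu^r$, where
\[
2r+\kappa\leq m+1.
\]
For every pair of positive integers $(r,\kappa)$ there is an example with $r_y(1)=r$ and $\kappa_y(1)=\kappa$ in which equality holds.
\end{theorem}

Thus $\kappa(\mu)\leq n-1$, and it suffices to test (b) on forms with denominator $\mu^{\lfloor n/2\rfloor}$. The half-codimension of \cite{FK} is the case of equality with $\kappa=1$. The proof, in Section \ref{s-4}, combines Hodge symmetry with the rationality of the leading Laurent coefficient. The model for this argument is the symmetry of the spectrum of an isolated singularity \cite{St,Va}. Hodge theory has also been applied to the poles of $|g|^{2\lambda}$, for holomorphic $g$, in \cite{Lo,DLY}.

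Finally we give a residue formula valid for all forms. Let $\omega=f^{-N}g\,dx_1\wedge\cdots\wedge dx_n$, with $g$ smooth and supported in the interior of $K$. Set $\hat\omega=f^{-N}\hat g\,dz_1\wedge\cdots\wedge dz_n$, where $\hat g$ is any smooth extension of $g$, supported in the interior of $K$, such that $\bar\partial\hat g$ vanishes to infinite order on $\R^n$. Such extensions exist by Borel's lemma.

\begin{theorem}\label{t-4}
Let $\mu$ be conformally analytic, $\kappa=\kappa_y(1)$ and $K$ small. There are $n$-chains $\gamma_t$, $0<t\leq1$, in $\Omega\sm f^{-1}(0)$ with rational coefficients, which are homologous cycles modulo the complement of $K$, such that for all $\omega$ as above
\[
J_\kappa(\mu,\omega)=\frac1{(\pi i)^\kappa}\lim_{t\to0}\int_{\gamma_t}\hat\omega.
\]
If $\kappa\geq1$, the chains $\gamma_t$ shrink to $Y$ as $t\to0$.
\end{theorem}

In Section \ref{s-5} we deduce this from a contour formula for the whole zeta function. We do not construct an analogue of the tame subcomplex of \cite{FK}, and we prove Theorems \ref{t-3} and \ref{t-4} only for conformally analytic $\mu$. Section \ref{s-6} contains examples, including those that prove sharpness. The Appendix states the facts about Hodge modules that we use.

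\section{Finite parts and cutoff functions}\label{s-2}

\subsection{Reduction to monomials}
Let $\mu,\nu$ be compatible, with local models $f_1,f_2$. Apply Hironaka's theorem, in the form stated in \cite{At}, to $f_1f_2$. We obtain a neighbourhood $V$ of the given point and a proper analytic map $\pi\colon V'\to V$, which is an isomorphism over $V\sm Y$, such that $\pi^*f_1$ and $\pi^*f_2$ are locally monomials times units. By Taylor's formula, a smooth function whose absolute value is bounded by that of a monomial is smoothly divisible by it. Hence, in coordinates centred at any point of $V'$,
\begin{equation}\label{e-mon}
\pi^*\mu=e^{2\alpha}\prod x_i^{2a_i},\qquad\pi^*\nu=e^{2\beta}\prod x_i^{2b_i},
\end{equation}
with $\alpha,\beta$ smooth. Since the zero sets agree, $a_i=0$ if and only if $b_i=0$. In particular, on a compact set $\nu\geq c\mu^p$ for some $c,p>0$.

Let $\nu=(e^{2\varphi}\mu)^q$ with $q>0$, let $\mu^N\omega$ be smooth, and put
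\[
Z(s,t)=\int_X\mu^{s/2}e^{t\varphi}\omega.
\]
The Jacobian of $\pi$ has constant sign on each coordinate orthant. So partitions of unity express $Z$ as a finite sum of integrals
\begin{equation}\label{e-chart}
\int_{\R^n_{>0}}\prod_{a_i>0}x_i^{a_i(s+c_it-2N)}\;e^{s\alpha+t(\beta/q-\alpha)}g(x)\,dx,\qquad c_i=\frac{b_i}{qa_i}-1>-1,
\end{equation}
with $g\in C_c^\infty(\R^n)$. Integrating by parts $L$ times in each $x_i$ with $a_i>0$ raises the exponents by $L$ and produces the denominator
\begin{equation}\label{e-den}
\prod_{a_i>0}\prod_{l=1}^L\bigl(a_i(s+c_it-2N)+l\bigr).
\end{equation}
Thus $Z$ is meromorphic on $\C^2$, and we obtain the continuations
\[
\zeta(s;\mu,\varphi^k\omega)=\partial_t^kZ(s,0),\qquad\zeta(s/q;\nu,\omega)=Z(s,s).
\]
The poles of $\zeta(s;\mu,\omega)$ and $\zeta(s;\nu,\omega)$ are rational and of order at most $n$. For $t=0$, each Laurent coefficient of \eqref{e-chart} is a continuous linear functional of $g$.

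\subsection{The asymptotic expansion and Stokes's formula}
\begin{proof}[Proof of Theorem \ref{t-1} (i) and (iii)]
For (i) it suffices to prove
\[
\int_{\nu\geq\epsilon^2}\omega=\sum_{a\geq0}\mathrm{res}_{s=a}\frac{\epsilon^{-s}\zeta(s;\nu,\omega)}s+O(\epsilon^\delta),
\]
and we do so for the contribution of each chart. If all $b_i$ vanish, both sides equal the value of the zeta function at $0$ for small $\epsilon$. Otherwise we choose the coordinates so that $\beta=0$, by absorbing $e^{\beta/b_i}$ into one $x_i$. By \eqref{e-den}, the contribution to $\zeta$ then decreases faster than any power of $|\mathrm{Im}\,s|$ in vertical strips. The contribution $F(\epsilon)$ to the left-hand side is continuous, and $\int_0^\infty F(\epsilon)\epsilon^{s-1}d\epsilon=\zeta/s$ for large $\mathrm{Re}\,s$ by Fubini's theorem. Now apply Mellin inversion and move the contour to $\mathrm{Re}\,s=-\delta$.

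For large $\mathrm{Re}\,s$ the form $\mu^{s/2}\psi$ is of class $C^1$. So $\zeta(s;\mu,d\psi)=-s\,\zeta(s;\mu,\theta\wedge\psi)$, which is (iii).
\end{proof}

\subsection{Comparable cutoff functions}
\begin{lemma}\label{l-comp}
Let $\nu$ be comparable to $\mu$ and $h=\nu/\mu$. Let $F\in C^\infty(\R_{>0})$ and let $\eta$ be a smooth $n$-form with compact support in $V$. Then the pole of $\int_X\mu^\lambda F(h)\eta$ at $\lambda_0$ has order at most $\kappa_V(\mu,e^{2\pi i\lambda_0})$. Moreover $\kappa_V(\nu,\xi)=\kappa_V(\mu,\xi)$ for all $\xi$.
\end{lemma}
\begin{proof}
For $F(h)=h^j$ the integral is $\int\mu^{\lambda-j}\nu^j\eta$, so the first claim holds for polynomials. In \eqref{e-mon} we have $a_i=b_i$, so $\pi^*h$ is smooth and positive. Hence each Laurent coefficient is a continuous functional of $F\in C^\infty(I)$, for a compact interval $I\subset\R_{>0}$. Polynomials are dense in $C^\infty(I)$, and the first claim follows.

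Now write $\nu^\lambda=\mu^\lambda h^\lambda$ and expand $h^\lambda$ at $\lambda_0$ to order $n$. The first claim applies to each coefficient. The remainder contributes no pole, by \eqref{e-den}. So $\kappa_V(\nu,\xi)\leq\kappa_V(\mu,\xi)$, and equality follows by symmetry.
\end{proof}

\subsection{Dependence on the cutoff function}
\begin{proof}[Proof of Theorem \ref{t-1} (ii)]
The hypothesis gives $b_i\leq pa_i$, so $|c_i|<1$. Near the origin, \eqref{e-chart} is a holomorphic function divided by $\prod_{a_i>0}(s+c_it)$. Let $\Phi(\tau)$ be the constant term of $Z(s,\tau s)$ at $s=0$. It is a finite sum of polynomials divided by products $\prod(1+c_i\tau)$, and so is holomorphic near the closed unit disc. We have $\Phi(1)=\Ifin(\nu,\omega)$. Differentiating
\[
\Phi(\tau)=\frac1{2\pi i}\oint Z(s,\tau s)\frac{ds}s
\]
shows that $\Phi^{(k)}(0)$ is the constant term of $s^k\partial_t^kZ(s,0)$, which is $J_k(\mu,\varphi^k\omega)$. The asserted series is therefore the Taylor series of $\Phi$ evaluated at $1$. The last statement is Lemma \ref{l-comp} with $F(h)=(\frac12\log h)^k$.
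\end{proof}

\begin{prop}\label{p-equiv}
Each of the conditions (b), (c), (d) of Theorem \ref{t-2} is equivalent to $\kappa(\mu)=0$.
\end{prop}
\begin{proof}
If $\kappa(\mu)=0$, all three hold by Theorem \ref{t-1}. Clearly (b) implies (c). For constant $\varphi$ we have $\Ifin(e^{2\varphi}\mu,\omega)=\sum_{k\geq0}\varphi^kJ_k(\mu,\omega)/k!$, so (c) implies $\kappa(\mu)=0$.

To treat (d), we claim that if $k\geq1$ and $J_k$ vanishes on $\theta\wedge\cA_\mu^{n-1}(X)$, then it vanishes on $\cA^n_\mu(X)$. This is a local question near $Y$. By \eqref{e-mon}, a point of $Y$ has a coordinate neighbourhood $V$ with $d\mu\neq0$ on $V\sm Y$. At each point of $V$, the Taylor series of $\mu^n$ lies in the ideal generated by those of the $\partial_i\mu$. This is trivial off $Y$, and on $Y$ it is the Brian\c con--Skoda theorem for formal power series \cite[\S\S7.1, 13.3]{HS}. By Whitney's spectral theorem \cite[Chapter II]{Ma66}, $\mu^n$ then lies in the closure of the ideal $(\partial_1\mu,\dots,\partial_n\mu)$ of $C^\infty(V)$. So $\mu^n=\lim v_j(\mu)$ for some vector fields $v_j$. For a test form $\eta$ on $V$, continuity gives
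\[
J_k(\mu,\mu^{-N}\eta)=\lim_jJ_k(\mu,\mu^{-N-n}d\mu\wedge\iota_{v_j}\eta)=0,
\]
as claimed. Now (d), Theorem \ref{t-1} (iii) and the claim give $J_1=0$, then $J_2=0$, and so on.
\end{proof}

\section{Monodromy of the real level set}\label{s-3}

By Proposition \ref{p-equiv}, Theorem \ref{t-2} follows from the formula for $P_y$. By Lemma \ref{l-comp} we may assume that $\mu=f$. From now on $X=\Omega\cap\R^n$, $D=f^{-1}(0)\subset\Omega$ and $Y=X\cap D$. We shrink $\Omega$ so that $df\neq0$ outside $D$.

\subsection{The boundary class}
Let $\varpi\colon\widetilde\Omega\to\Omega$ be the projection and $G=\varpi_!\Q$. This is a sheaf of modules over $\Lambda=\Q[T,T^{-1}]$. Its stalk at $z\in D$ is zero. Its stalk at $z\notin D$ has as $\Q$-basis the logarithms $[w]$ of $f(z)$, and is free of rank one over $\Lambda$.

The real logarithm of $f$ is a section $\sigma$ of $G$ on $X\sm Y$. By the Thom isomorphism, sections of $G$ on open subsets of $X\sm Y$ are the same as local cohomology classes of degree $n$ supported there. So we have an exact sequence
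\begin{equation}\label{e-seq}
\cH^n_X(G)_y\longrightarrow\varinjlim_{V\ni y}\Gamma(V\sm Y,G)\xrightarrow{\ \partial\ }H:=\cH^{n+1}_Y(G)_y,
\end{equation}
where $V$ runs over the neighbourhoods of $y$ in $X$. There is a similar sequence for $G\otimes_\Lambda R$, for any $\Lambda$-algebra $R$. The complex $R\Gamma_YG$ is $\R$-constructible over $\Lambda$ \cite[\S8.4]{KS}, so $H$ is a finitely generated $\Lambda$-module.

\begin{lemma}\label{l-class}
For $\epsilon\ll\delta\ll\mathrm{radius}(K)\ll1$, the classes $[S_\epsilon]$ and $\partial\sigma\in H$ have the same annihilator in $\Lambda$.
\end{lemma}
\begin{proof}
Let $G_K$ be $G|_K$ extended by zero. It is constructible with compact support, and $Y$ is the zero set of the real analytic map $(\mathrm{Im}\,z,f)$. For small $\delta$ we therefore have
\[
H^{n+1}_Y(\Omega,G_K)\cong H_c^{n+1}(U,G_K)=H_c^{n+1}(\widetilde{U\cap K};\Q)\cong H_{n-1}(\widetilde U,\widetilde{U\sm K};\Q),
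\]
by \cite[Lemma 8.4.7]{KS} and Poincar\'e duality. For small $\epsilon$, the first map factors through cohomology with supports in $X\cap\{f\leq\epsilon\}$. There $\partial\sigma$ becomes the boundary of the restriction of $\sigma$ to $X\cap\{f>\epsilon\}$. This restriction is the fundamental class of the interior of the lifted manifold $X\cap\{f\geq\epsilon\}$. Hence $\partial\sigma$ corresponds to $\pm[S_\epsilon]$.

Closed and open balls around $y$ are mutually cofinal, so $H=\varinjlim_KH_Y^{n+1}(\Omega,G_K)$. As $K$ shrinks, the annihilators of $\partial\sigma$ in these groups increase. Since $\Lambda$ is Noetherian, they stabilize at its annihilator in $H$.
\end{proof}

\subsection{Distribution solutions}
Let $\cO$ and $\cD$ be the sheaves of holomorphic functions and differential operators on $\Omega$. Let $\Db$ be the sheaf of distributions on $X$, and put $\Sol(M)=R\Hom_\cD(M,\cO)$. We use two theorems on a regular holonomic $\cD$-module $M$, see \cite{KK,Ka84}. First, if $f$ acts invertibly on $M$, then $\Sol(M)|_D=0$. Second, every hyperfunction solution of $M$ is a distribution solution. Since $R\Gamma_X\cO[n]$ is the sheaf of hyperfunctions, the second theorem gives a functorial isomorphism
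\begin{equation}\label{e-RH}
\Hom_\cD(M|_X,\Db)\cong\cH^n_X(\Sol(M)).
\end{equation}

Fix $\lambda_0\in\C$ and $l\geq1$. Set $\xi=e^{2\pi i\lambda_0}$, $t=\lambda-\lambda_0$ and $R=\C[\lambda]/(t^l)$. The substitution $T=e^{2\pi i\lambda}$ identifies $R$ with $\Lambda_\C/(T-\xi)^l$. The module
\[
M_R=(\cO[1/f]\otimes R)f^\lambda
\]
is an iterated extension of $\cO[1/f]f^{\lambda_0}$, so it is regular holonomic. For any $\cD$-module $\mathcal F$, taking the coefficient of $t^{l-1}$ identifies $\cD\otimes R$-linear maps $M_R\to\mathcal F\otimes R$ with $\cD$-linear maps $M_R\to\mathcal F$. Outside $D$, we associate to $[w]$ the holomorphic solution $f^\lambda\mapsto e^{\lambda w}$. This identifies $G\otimes_\Lambda R$ with $\Sol(M_R)$ outside $D$, and hence everywhere, since both vanish on $D$. Thus
\begin{equation}\label{e-S}
\mathcal S_R:=\Hom_{\cD\otimes R}(M_R|_X,\Db\otimes R)\cong\cH_X^n(G\otimes_\Lambda R).
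\end{equation}
This is compatible with reduction modulo $t$. On $X\sm Y$, the section $\sigma$ corresponds to the solution given by the function $f^\lambda$.

\begin{lemma}\label{l-unique}
There is a number $l_0$, independent of $l$, with the following property. If $l>l_0$, every germ $v\in\mathcal S_{R,y}$ that vanishes outside $Y$ has zero reduction modulo $t$.
\end{lemma}
\begin{proof}
Let $b$ be the Bernstein--Sato polynomial of $f$ at $y$, so that $b(\lambda)f^\lambda\in\cD[\lambda]f^{\lambda+1}$, and let $l_0=\deg b$. For each $N$, the germ of distribution $v(f^{\lambda-N})$ is supported on $Y$, and so is killed by some power $f^L$. We have
\[
\prod_{i=0}^{L-1}b(\lambda-N+i)\cdot f^{\lambda-N}\in\cD[\lambda]f^{\lambda-N+L},
\]
and the product vanishes at $\lambda_0$ to order at most $l_0$. Therefore $t^{l_0}v=0$, so the values of $v$ are divisible by $t^{l-l_0}$.
\end{proof}

\subsection{The order of the poles}
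Let $\kappa=\kappa_y(\xi)$. An element of $\cO[1/f][\lambda]f^\lambda$ defines a meromorphic family of distributions. This assignment is $\cD[\lambda]$-linear, as one sees for large $\mathrm{Re}\,\lambda$. Near $y$, multiplication by $t^\kappa$ makes all these families holomorphic at $\lambda_0$. So for every $l$ we obtain a germ $u_R\in\mathcal S_{R,y}$ extending $t^\kappa\sigma$. Its reduction modulo $t$ is the leading Laurent coefficient
\[
u_{\lambda_0}\colon\cO[1/f]f^{\lambda_0}\to\Db,\qquad gf^{\lambda_0-N}\mapsto\lim_{\lambda\to\lambda_0}t^\kappa gf^{\lambda-N}.
\]
By the definition of $\kappa$, the germ of $u_{\lambda_0}$ at $y$ is nonzero.

\begin{proof}[Proof of Theorem \ref{t-2}]
Since $u_R$ extends $t^\kappa\sigma$, the class $(T-\xi)^\kappa\partial\sigma$ maps to zero in $\cH_Y^{n+1}(G\otimes_\Lambda R)_y$. By the exact sequence
\[
0\to G\otimes\C\xrightarrow{(T-\xi)^l}G\otimes\C\to G\otimes_\Lambda R\to0,
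\]
it lies in $(T-\xi)^lH_\C$. This holds for every $l$, and $H$ is finitely generated. By Krull's intersection theorem, $(T-\xi)^\kappa\partial\sigma$ is killed by a polynomial that does not vanish at $\xi$. By Lemma \ref{l-class}, $P_y$ exists, and the multiplicity $k$ of $\xi$ as a root of $P_y$ is at most $\kappa$.

Conversely, by \eqref{e-seq} the section $P_y(T)\sigma$ extends to a germ
\[
\tilde\sigma\in\cH_X^n(G)_y.
\]
Let $v$ be its image in $\mathcal S_{R,y}$, where $l>l_0$. Write $P_y(e^{2\pi i\lambda})=t^ka(t)$ with $a(0)\neq0$. Then $a(t)u_R-t^{\kappa-k}v$ vanishes outside $Y$, so its reduction modulo $t$ is zero by Lemma \ref{l-unique}. If $k<\kappa$, this says that $u_{\lambda_0}=0$, which is false. Hence $k=\kappa$.
\end{proof}

The last step also gives the following rationality statement.

\begin{cor}\label{c-rat}
For every $\lambda_0$, the image of the rational class $\tilde\sigma$ under the specialization $T=e^{2\pi i\lambda_0}$ corresponds by \eqref{e-S} to a nonzero multiple of $u_{\lambda_0}$.
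\end{cor}

\section{The first pole of maximal order}\label{s-4}

We prove the inequality in Theorem \ref{t-3}; sharpness is shown in Section \ref{ss-sharp}. A smooth positive factor does not affect the order of any pole, so again $\mu=f$.

\subsection{The leading coefficient and the weight filtration}
Since the poles are rational, $\xi$ is a root of unity. Let $d$ be its order and $\Phi_d$ the cyclotomic polynomial. Let $B$ be the set of $\beta\in(0,1]$ such that $e^{-2\pi i\beta}$ has order $d$, and put
\[
M=\bigoplus_{\beta\in B}M_\beta,\qquad M_\beta=\cO[1/f]f^{-\beta}.
\]
Then $\Sol(M)=(G/\Phi_d(T)G)\otimes\C$. With this rational structure, $M$ underlies the mixed Hodge module described in the Appendix.

By Theorem \ref{t-2}, $\kappa_x(e^{-2\pi i\beta})=\kappa_x(\xi)$ for all $x$ and all $\beta\in B$. Shrink $\Omega$ so that this number is everywhere at most $\kappa$. By Corollary \ref{c-rat}, after a further shrinking, $\tilde\sigma$ defines a homomorphism
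\[
u\colon M|_X\to\Db
\]
which is rational under \eqref{e-RH} and restricts on $M_\beta$ to a nonzero multiple of $u_{-\beta}$. Its support is $\Sigma$.

\begin{lemma}\label{l-weight}
The map $u$ vanishes on $W_{n+\kappa-1}M$. If $\xi=1$, it vanishes on $W_{n+\kappa}M$.
\end{lemma}
\begin{proof}
Put $t=\lambda+\beta$. By (H3) of the Appendix, a germ in $W_{n+j}M_\beta$ is the value at $t=0$ of some $v$ with $t^jv=Q(\lambda)f^{\lambda+2}$, where $Q\in\cD[\lambda]$. The map $u_{-\beta}$ sends it to
\[
\lim_{t\to0}t^{\kappa-j}Q(\lambda)f^{\lambda+2}.
\]
The family of distributions $f^{\lambda+2}$ is holomorphic at $t=0$, so the limit is zero for $j<\kappa$. If $\beta=1$ and $j=\kappa$, the limit is the analytic function $Q(-1)f$. Setting $t=0$ in the algebraic identity $t^\kappa v=Q(\lambda)f^{\lambda+2}$ shows that this function is zero, because $\kappa\geq1$.
\end{proof}

\subsection{Hodge symmetry}
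\begin{proof}[Proof of the inequality in Theorem \ref{t-3}]
Let $A$ be the smallest complex analytic germ at $y$ containing the germ of $\Sigma$. It is invariant under complex conjugation. Its complex codimension is at most the real codimension of $\Sigma$, so it suffices to prove the inequality with $m=\mathrm{codim}\,A$. We shrink $\Omega$ so that $A$ is a closed analytic subset of dimension $n-m$ containing $\Sigma$.

By (H1), $\gr^W_{n+j}M=N_j\oplus N_j'$, where $N_j$ is the sum of the components whose strict support is contained in $A$. Outside a proper analytic subgerm of $A$, the set $A$ is smooth of codimension $m$ and each $N_j$ is the direct image of a variation of Hodge structure on $A$, possibly zero. By the minimality of $A$, there are points $x\in\Sigma$ outside this subgerm and arbitrarily close to $y$. Fix one.

Let $j$ be minimal such that $u$ is nonzero on the stalk $(W_{n+j}M)_x$. Then $u$ induces a nonzero germ $\bar u\colon\gr^W_{n+j}M\to\Db$ at $x$. It is rational, because $W$ is defined over $\Q$ and \eqref{e-RH} is functorial. Its values are distributions supported in $A\cap X$, so each is killed by a power of the ideal of $A$. Since $N_j'$ has no nonzero quotient supported in $A$, the map $\bar u$ vanishes on $N_j'$.

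Write $N_j=i_+\cV$ near $x$, where $i$ is the inclusion of $A$ and $\cV$ has weight $m+j$. Let $L$ be the rational fibre of $\cV$ at $x$. As a $\cD$-module with rational structure, $i_+\cV$ is locally $L\otimes i_+\cO_A$. Choose real analytic coordinates in which $A$ is given by $z_1=\cdots=z_m=0$. The distribution solutions of $i_+\cO_A$ form the line spanned by $\delta_A=\delta(x_1)\cdots\delta(x_m)$. Hence, up to a nonzero constant,
\begin{equation}\label{e-ell}
\bar u(v\otimes1)=\ell(v)\,\delta_A,\qquad v\in\cV,
\end{equation}
where $\ell$ is the flat extension of a nonzero \emph{rational} linear form on $L$.

We have $L_\C=\bigoplus_{\beta\in B}L_\beta$. The summands are the eigenspaces of a rational automorphism of the Hodge structure, and are permuted transitively by Galois conjugation. So $\ell$ is nonzero on each of them. Let $\beta,\beta'\in B$ correspond to $\xi,\bar\xi$. Choose $p,q$ with $p+q=m+j$ such that $\ell$ is nonzero on $L_\beta^{p,q}$. Being real, $\ell$ is also nonzero on the conjugate space $L_{\beta'}^{q,p}$.

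By \eqref{e-ell} and (H1), $u$ is nonzero on the stalks at $x$ of $F_{m-p}M_\beta$ and of $F_{m-q}M_{\beta'}$. By (H2), $p,q\leq m$, and the distributions
\[
u(f^{-\beta-(m-p)}),\qquad u(f^{-\beta'-(m-q)})
\]
have nonzero germs at $x$. Only finitely many triples $(j,p,q)$ can occur, so one of them occurs for a sequence $x\to y$. For this triple both distributions have $y$ in their support. Therefore
\[
r_y(\xi)+r_y(\bar\xi)\leq\beta+\beta'+2m-p-q=\beta+\beta'+m-j.
\]
Now apply Lemma \ref{l-weight}. If $\xi\neq1$, then $\beta+\beta'=1$ and $j\geq\kappa$. If $\xi=1$, then $\beta+\beta'=2$ and $j\geq\kappa+1$. In both cases the right-hand side is at most $m+1-\kappa$.
\end{proof}

\section{The residue formula}\label{s-5}

The following is a version of Pochhammer's contour integral for arbitrary singularities and smooth numerators. We use the notation of Theorem \ref{t-4}. All chains are compact and subanalytic, with rational coefficients. Such chains compute homology and satisfy Stokes's formula \cite{Ha}.

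\begin{theorem}\label{t-contour}
There are $n$-chains $\Gamma_t$ in $\widetilde\Omega$, $0<t\leq1$, independent of $\omega$, which are homologous cycles modulo $\widetilde{\Omega\sm K}$, such that
\[
P_y(e^{\pi is})\,\zeta(s;f,\omega)=\lim_{t\to0}\int_{\Gamma_t}e^{sw/2}\hat\omega,
\]
locally uniformly for $s\in\C$.
\end{theorem}
\begin{proof}
Let $K_1\subset\Omega$ be a closed ball containing $K$ in its interior. Triangulate $K_1$ subanalytically, compatibly with $K$, $X$ and $D$. After a barycentric subdivision, $Y\cap K_1$ is a full subcomplex. Let $\rho$ be the simplicial function equal to $0$ on the vertices in $Y$ and to $1$ on the others. A point with $0<\rho<1$ is uniquely of the form $z=(1-\rho)a+\rho b$, with $a,b$ in its closed simplex, $\rho(a)=0$ and $\rho(b)=1$. Set
\[
h_t(z)=(1-t\rho)a+t\rho\,b,\qquad0\leq t\leq1.
\]
For $t>0$ the map $h_t$ preserves open simplices. It therefore preserves $K$, $X$, $D$ and their complements, and lifts to the cover, with $h_1$ the identity. In what follows, identities of chains are taken modulo chains lying over the complement of $K$.

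Take $\delta$ so small that $U\cap K_1\subset\{\rho<1/2\}$, and then $\rho_0>0$ so small that $X\cap\{\rho\leq\rho_0\}\subset U$. Let $X_t$ be $X\cap\{\rho\geq t\rho_0\}$, lifted by the real logarithm, and let $S=X\cap\{\rho=\rho_0\}$, lifted and oriented as $\partial X_1$. Then $\partial X_t=h_tS$. The real region $\{f\geq\epsilon,\ \rho\leq\rho_0\}$ shows that $S$ represents $\pm[S_\epsilon]$. By the definition of $P_y$ and excision, $P_y(T)S=\partial E$ for a chain $E$ lying over $U\cap K_1$. Define
\begin{equation}\label{e-Gamma}
\Gamma_t=P_y(T)X_t-h_tE.
\end{equation}
This is a cycle. For $t'<t$, let $C_{t',t}$ be the chain swept out by $h_\tau E$, $t'\leq\tau\leq t$. The chain swept out by $h_\tau S$ is $X_t-X_{t'}$, so $\partial C_{t',t}=\Gamma_{t'}-\Gamma_t$. Writing $F_t(s)$ for the integral over $\Gamma_t$, we obtain
\begin{equation}\label{e-diff}
F_{t'}(s)-F_t(s)=\int_{C_{t',t}}e^{sw/2}f^{-N}\,\bar\partial\hat g\wedge dz_1\wedge\cdots\wedge dz_n.
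\end{equation}

The projection of $E$ is compact and disjoint from $D$. For $z$ in this projection, $f(h_\tau z)$ and $\mathrm{Im}\,h_\tau z$ are continuous subanalytic functions of $(\tau,z)$. Both vanish for $\tau=0$, and the first vanishes only there. By \L ojasiewicz's inequality there are $A,a,b>0$ such that
\[
|\mathrm{Im}\,z|\leq A\tau^a,\qquad A^{-1}\tau^b\leq|f|\leq A\tau^a\qquad\text{on }h_\tau E.
\]
The members of a bounded subanalytic family have uniformly bounded numbers of connected components. Applied to the sets of $\tau$ for which $f(h_\tau z)$ is real, this shows that $\mathrm{Im}\,w$ is bounded on all $h_\tau E$ together. Combined with the Cauchy--Crofton formula, it also bounds the volumes of the projections of $h_\tau E$ and $C_{t',t}$, counted with multiplicity.

Since $\bar\partial\hat g$ is flat on $\R^n$, the integral \eqref{e-diff} is thus $O(t^L)$ for every $L$, uniformly in $t'$ and locally uniformly in $s$. So $F_t$ converges to an entire function. If $\mathrm{Re}\,s>2N$, the integral over $h_tE$ tends to zero, and the integral over $P_y(T)X_t$ tends to $P_y(e^{\pi is})\zeta(s;f,\omega)$. Analytic continuation completes the proof.
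\end{proof}

\begin{proof}[Proof of Theorem \ref{t-4}]
Write $P_y=(T-1)^\kappa Q$. By Theorem \ref{t-2}, $Q(1)\neq0$. Theorem \ref{t-contour} at $s=0$ gives the formula for $J_\kappa(f,\omega)$, with $\gamma_t=\varpi_*\Gamma_t/Q(1)$. If $\mu=e^{2\varphi}f$, then $J_\kappa(\mu,\omega)=\sum_{k\geq0}J_{\kappa+k}(f,\varphi^k\omega)/k!=J_\kappa(f,\omega)$. If $\kappa\geq1$, the first term of \eqref{e-Gamma} projects to zero because $P_y(1)=0$, so $\gamma_t$ shrinks to $Y$.
\end{proof}

\section{Examples}\label{s-6}

\subsection{Morse--Bott functions}
Let $x=(x',x'')\in\R^m\times\R^{n-m}$ and $f=|x'|^2$. Rotating $x'$ to $e^{i\vartheta}x'$, $0\leq\vartheta\leq\pi$, carries $S_\epsilon$ to the next sheet of the cover by the antipodal map. Hence $T[S_\epsilon]=(-1)^m[S_\epsilon]$, and $P_y=T-(-1)^m$. For $m=2r$, this rotation sweeps out a cycle that serves as $\gamma_t$. The integral of $f^{-r}\hat g\,dz_1\wedge\cdots\wedge dz_n$ over it tends to
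\[
\pi i\,\frac{2\pi^r}{(r-1)!}\int_Yg\,dx''.
\]
This recovers the residue formula of \cite{FK}.

\subsection{Parity of the codimension}
For $\mu=\sum x_i^{2d_i}$, the expansion of $\int e^{-\tau\mu}\eta$ as $\tau\to\infty$ shows that $\mu^\lambda$ has simple poles exactly at $\lambda=-\sum k_i/2d_i$, with all $k_i$ positive and odd. So $\kappa(x^2+y^4)=0$ and $\kappa(x^2+y^4+z^4)=1$. The finite part can thus be independent of the cutoff in codimension two, and depend on it in codimension three.

\subsection{Equality in Theorem \ref{t-3}}\label{ss-sharp}
Given positive integers $r,k$, let $n=2r-1+k$ and
\[
\mu=x_1^2+\cdots+x_{2r-1}^2+(y_1\cdots y_k)^2.
\]
The volume of $\{\mu<\epsilon^2\}$ in any cube around $0$ is comparable to $\epsilon^{2r}\log^{k-1}(1/\epsilon)$. So the first pole of $\mu^\lambda$ is at $-r$ and has order $k$. Hence $r_0(1)\geq r$ and $\kappa_0(1)\geq k$, and Theorem \ref{t-3} gives
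\[
n+1=2r+k\leq2r_0(1)+\kappa_0(1)\leq m+1\leq n+1.
\]
Equality holds throughout, which completes the proof of Theorem \ref{t-3}.

This function is weighted homogeneous, so the monodromy of its usual Milnor fibre at $0$ has finite order. Yet $P_0$ has a multiple root when $k\geq2$. The thin neighbourhood $U$ in the definition of $P_y$ therefore cannot be replaced by a Milnor ball.

\subsection{Cutoff functions that are not comparable}
On $\R^2$, with polar coordinates $(\rho,\vartheta)$, take $\mu=x^2$, $\nu=x^2\rho^2$ and $\omega=x^{-2}\chi(\rho)\,dx\wedge dy$, where $\chi$ has compact support and equals $1$ near $0$. For $q=1$,
\[
Z(s,t)=\frac{2\sqrt\pi\,\Gamma(\frac{s-1}2)}{\Gamma(\frac s2)}\int_0^\infty\rho^{s+t-1}\chi(\rho)\,d\rho,\qquad\Phi(\tau)=-\frac{2\pi}{1+\tau}.
\]
So $\Ifin(\mu,\omega)=-2\pi$ and $\Ifin(\nu,\omega)=-\pi$, although $\kappa(\mu)=0$. Thus ``comparable'' cannot be replaced by ``compatible'' in Theorem \ref{t-2} (b). Moreover $\nu\geq\mu^2$, and the Taylor series of $\Phi$ diverges at $1$. So the condition $p<2q$ in Theorem \ref{t-1} (ii) cannot be weakened to $p\leq2q$.

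\appendix
\section{Hodge and weight filtrations}

Let $M=\bigoplus_{\beta\in B}M_\beta$ be as in Section \ref{s-4}. Outside $D$ it is the flat bundle of a rational local system with finite monodromy, which we regard as a polarizable variation of Hodge structure of type $(0,0)$. By Saito's theory \cite{Sa88,Sa90}, $M$ underlies a mixed Hodge module, the $*$-extension of this variation, with weights $\geq n$. The $M_\beta$ are the eigenspaces of the automorphism induced by $T$, so the decomposition is compatible with the filtrations $F$ and $W$. We use left $\cD$-modules, with $F_0\cO=\cO$ and $F_{-1}\cO=0$. The following three facts are known.

\subsection*{(H1) Strict supports}
The pure Hodge module $\gr^W_{n+j}M$ is canonically a locally finite direct sum of Hodge modules with irreducible strict supports \cite[\S5]{Sa88}. A summand with strict support $A$ has, even locally, no nonzero $\cD$-module quotient supported on a nowhere dense analytic subset of $A$. If $A$ has codimension $m$, then outside such a subset the summand is $i_+\cV$, for a rational variation of Hodge structure $\cV$ of weight $n+j-\dim A=m+j$. The filtration on the direct image satisfies $F^p\cV\otimes1\subset F_{m-p}\,i_+\cV$.

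\subsection*{(H2) The Hodge filtration}
We have $F_kM_\beta=0$ for $k<0$ and $F_kM_\beta\subset\cO f^{-\beta-k}$ for $k\geq0$. Indeed, by Hartogs's theorem it suffices to check the inclusion where $f=z_1^e$ in suitable coordinates. There $F_kM_\beta=\cO\,z_1^{\lceil e\beta\rceil-1-k}f^{-\beta}$.

\subsection*{(H3) The weight filtration}
For $j\geq0$, every germ in $W_{n+j}M_\beta$ is the value at $\lambda=-\beta$ of an element $v\in\cO[1/f][\lambda]f^\lambda$ with
\[
(\lambda+\beta)^jv\in\cD[\lambda]f^{\lambda+2}.
\]
This is a consequence of the equality of the weight and Jantzen filtrations \cite[\S5]{BB}, \cite[\S2.11]{Sa90}. In terms of the Kashiwara--Malgrange filtration $V^\bullet$ on $\cO[1/f][\lambda]f^\lambda$, that equality reads
\[
W_{n+j}M_\beta=\bigl\{v|_{\lambda=-\beta}:v\in V^\beta,\ (\lambda+\beta)^jv\in V^{>\beta}\bigr\};
\]
see \cite{Da,LY} for this formulation. Now $\lambda+\alpha$ is nilpotent on $\gr_V^\alpha$, and locally $V^\alpha\subset\cD[\lambda]f^{\lambda+2}$ for large $\alpha$. So some polynomial $b$ with $b(-\beta)=1$ maps $V^{>\beta}$ into $\cD[\lambda]f^{\lambda+2}$. Replacing $v$ by $b(\lambda)v$ gives (H3).

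\end{document}
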